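\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,stmaryrd,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ipotesi}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\a#1{\left\llbracket{#1}\right\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}

\title[Polynomial bounds for multivalued harmonic functions]{A polynomial bound on the singular points of highest multiplicity for multivalued harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

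\begin{document}

\begin{abstract}
We prove that the $(m-2)$-dimensional Minkowski content of the singular points of multiplicity $Q$ of an energy minimizing $Q$-valued map in dimension $m$ is bounded by a power of its frequency. The power depends only on $m$.
\end{abstract}

\maketitle

Dir-minimizing $Q$-valued functions model the branching of area minimizing currents in higher codimension. Almgren \cite{Alm} proved that, on a domain of $\R^m$, their singular set has Hausdorff dimension at most $m-2$ (see also \cite{DS1}). More is known about the set $\Delta_Q$ of singular points at which all $Q$ values coincide. Its Minkowski dimension is at most $m-2$ by \cite{FMS}. De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV} showed that it is rectifiable and has locally finite Minkowski content; see \cite{KW} for another approach to rectifiability.

The constant in \cite{DMSV} depends on the frequency in an unspecified way. An explicit rate was found by Ghiraldin and Spolaor \cite{GS} for $m=2$: the number of $Q$-points is at most exponential in the frequency. They left open whether this is optimal, and compared the question with Lin's conjecture for elliptic equations. For $m\ge3$ we know of no explicit rate.

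In this paper we show that the growth is polynomial, in every dimension and for every $Q$. The notation is recalled in Section~\ref{s:1}.

\begin{theorem}\label{t:main}
For every $m\ge2$ there is $p=p(m)$ with the following property. Let $f\in W^{1,2}(B_2,\mathcal A_Q(\R^n))$ be Dir-minimizing in $B_2\subset\R^m$, and suppose that $g=\sum_i\a{f_i-\frac1Q\sum_jf_j}$ is not identically $Q\a0$. Then
\[
|B_r(\Delta_Q)\cap B_{1/2}|\le C(m,n,Q)\,\bigl(1+I_g(0,2)\bigr)^{p}\,r^2\qquad\text{for all }0<r<1 .
\]
In particular $\mathcal H^{m-2}(\Delta_Q\cap B_{1/2})\le C(m,n,Q)(1+I_g(0,2))^p$.
\end{theorem}

For $Q=2$ the theorem bounds the whole singular set. In general the points of lower multiplicity must be excluded, because their number is not controlled by $I_g(0,2)$ even in the plane \cite[Example 0.2]{GS}. We do not determine the best exponent $p$. For $m\ge3$ it is at least $2$, as the next example shows.

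\begin{example}
If $u$ is harmonic, then $f=\a{\nabla u}+\a{-\nabla u}$ is Dir-minimizing. Indeed, for a square matrix $A$, the difference between $|A|^2$ and $\frac12|A-A^T|^2+(\operatorname{tr}A)^2$ is a combination of $2\times2$ minors. The integral of these minors depends only on the boundary values, by Stokes' theorem for multivalued graphs \cite{DS2}. Here $\Delta_2$ is the critical set of $u$. For $u=e^{\sqrt2jx_3}\cos(jx_1)\cos(jx_2)$, taken from \cite{FGJW}, and $j$ large, we get $I_f(0,2)\le Cj$ and $\mathcal H^{m-2}(\Delta_2\cap B_{1/2})\ge cj^2$.
\end{example}

Thus critical sets of harmonic functions are a special case of the problem. For them Lin \cite{Lin} conjectured a quadratic bound, and Naber and Valtorta \cite{NV} proved the bound $C^{I^2}$. Shen and Zhuge \cite{SZ} recently obtained the quadratic bound up to logarithms, and Foster, Greilhuber, Jiang and Wang \cite{FGJW} removed the logarithms. These two papers also describe earlier quasi-polynomial and polynomial bounds. Their proofs use polynomial approximation or holomorphic extension, neither of which is available across a branch set. Our argument uses real variable methods only.

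We follow the scheme of Logunov's polynomial bound for nodal sets \cite{Log}: each step of an induction lowers the frequency by a fixed \emph{fraction}, at the cost of a fixed factor. In codimension two this requires a packing estimate in the spirit of \cite{NV,DMSV}, but with constants independent of the frequency. We obtain it by showing that the square function of the high frequency set is controlled by the \emph{relative} frequency drop (Proposition~\ref{p:square}). We borrow the Gaussian frequency from Poon \cite{Poon}, and the stopping time construction and the square function from David--Semmes \cite{DaS} and Jones \cite{Jo}. Carleman estimates for multivalued maps were first derived from inner and outer variations by Halavati and Spolaor \cite{HS}. The theorem of \cite{DMSV} starts the induction.

After the preliminaries, Section~\ref{s:2} introduces the Gaussian frequency. Section~\ref{s:3} shows that the points of almost maximal frequency form a flat set. Section~\ref{s:4} approximates this set by a Lipschitz graph and estimates its tilt, and Section~\ref{s:5} treats the region away from the graph. A covering argument concludes the proof in Section~\ref{s:6}.

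\section{Preliminary results and notations}\label{s:1}

We use the terminology of \cite{DS1}. Expressions such as $f\cdot\de_af$ or $|v\cdot\nabla f-cf|^2$ are summed over the sheets, and $\psi f=\sum_i\a{\psi f_i}$ for a scalar $\psi$. We write $B_r(E)$ for the $r$-neighborhood of $E$, and
\[
k=m-2,\qquad D_f(x,r)=\int_{B_r(x)}|Df|^2,\qquad I_f(x,r)=\frac{rD_f(x,r)}{\int_{\de B_r(x)}|f|^2}.
\]
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $m$.

\begin{theorem}[{\cite[Chapter 3]{DS1}}]\label{t:known}
Let $f$ be Dir-minimizing in a ball.
\begin{itemize}
\item[(i)] For smooth compactly supported vector fields $\Xi$ and functions $\psi$,
\[
\int|Df|^2\operatorname{div}\Xi-2\sum_{a,b}\de_af\cdot\de_bf\,\de_a\Xi_b=0,\qquad \int\psi|Df|^2+f\cdot(\nabla\psi\cdot\nabla f)=0 .
\]
We call these the inner and the outer variation.
\item[(ii)] If $f(x)=Q\a0$, then $\sup_{B_r(x)}|f|^2\le C(m,n,Q)\,r^{2-m}D_f(x,2r)$.
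\item[(iii)] $I_f(x,r)$ is nondecreasing in $r$, and $r\de_r\log\bigl(r^{1-m}\int_{\de B_r(x)}|f|^2\bigr)=2I_f(x,r)$.
\item[(iv)] Minimizers with bounded energy which vanish at a common point subconverge locally uniformly to a minimizer, and their energies converge on interior balls.
\item[(v)] Subtracting the average from all sheets preserves minimality and $\Delta_Q$. If $f\not\equiv Q\a0$ has zero average, then $\Delta_Q=\{f=Q\a0\}$, and this set has dimension at most $k$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5]{DMSV}}]\label{t:dmsv}
Let $f$ be Dir-minimizing in $B_{128}$ with zero average, and let $0<\int_{B_{128}}|f|^2\le\Lambda_*\int_{B_1}|f|^2$. Then $|B_r(\Delta_Q)\cap B_{1/8}|\le C(m,n,Q,\Lambda_*)\,r^2$ for all $r>0$.
\end{theorem}

In \cite{DMSV} the hypothesis is a bound on a smoothed frequency at radius $64$. It follows from ours by Caccioppoli's inequality and the subharmonicity of $|f|^2$.

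\begin{lemma}\label{l:hyper}
Let $f$ be Dir-minimizing in $B_2$ with zero average, $f(0)=Q\a0$ and $0<D_f(0,2)\le C_*D_f(0,1)$. Then $\int_{B_1}\sum_{a<m}|\de_af|^2\ge c(m,n,Q,C_*)\,D_f(0,1)$.
\end{lemma}

\begin{proof}
Otherwise Theorem~\ref{t:known}(iv) gives a minimizer with zero average, $D_f(0,1)=1$ and $f(0)=Q\a0$, such that $|f|$ depends only on $x_m$ in $B_1$. It vanishes on $B_1\cap\{x_m=0\}$, contradicting (v).
\end{proof}

\begin{ipotesi}
From now on $m\ge3$, $f\not\equiv Q\a0$ is Dir-minimizing in $B_2$ with zero average, and $\Lambda=2+I_f(0,2)$.
\end{ipotesi}

Applying Theorem~\ref{t:known}(iii) first at $0$ and then at $x$, as in \cite[Proposition 2.1]{GS}, we get
\begin{equation}\label{e:doubling}
\int_{B_2}|f|^2\le(C/r)^{C\Lambda}\int_{B_r(x)}|f|^2\qquad\text{for }x\in B_{2/3},\ r\le1 .
\end{equation}
The number $\Lambda$ enters the proof only through \eqref{e:doubling}. Hence the case $m=2$ of Theorem~\ref{t:main} follows from the case $m=3$ by adding a dummy variable.

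\section{Interior bounds on a Gaussian frequency function}\label{s:2}

Fix a smooth cutoff $\chi_0$, equal to $1$ on $B_{3/2}$ and supported in $B_{7/4}$. In integrals against Gaussians, $f$ stands for $\chi_0f$. Set
\begin{gather*}
\gamma_{x,t}(y)=e^t(4\pi t)^{-m/2}e^{-|y-x|^2/4t},\qquad H(x,t)=\int|f|^2\gamma_{x,t},\\
L=\log H,\qquad N=t\de_tL,\qquad W=t\de_tN .
\end{gather*}
The factor $e^t$ serves only to absorb the errors caused by $\chi_0$. Let $t_0=c_0\Lambda^{-2}$, with $c_0=c_0(m)$ small.

\begin{lemma}\label{l:gauss}
Let $x,x'\in B_{2/3}$ and $t\le t_0$. Then $0\le N(x,t)\le C\Lambda^2$ and
\begin{equation}\label{e:NW}
2t\int|Df|^2\gamma_{x,t}\le NH,\qquad\int|(y-x)\cdot\nabla f-Nf|^2\gamma_{x,t}\le WH .
\end{equation}
With respect to the probability measure $|f|^2\gamma_{x,t}\,dy/H$, the function $Y=|y-x|^2/4t$ has mean $N+\frac m2-t$ and variance $W+N+\frac m2-2t$. Finally, omitting the argument $t$,
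\begin{equation}\label{e:two}
\Bigl|N(x')-t-N(x)+\tfrac12(x'-x)\cdot\nabla L(x')\Bigr|\le W(x)^{\frac12}\exp\Bigl(\tfrac{L(x)+L(2x'-x)}2-L(x')+\tfrac{|x'-x|^2}{4t}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=e^{-t}\gamma_{x,t}$, $H_0=e^{-t}H$ and $N_0=N-t$. By scaling, $N_0H_0=\int f\cdot((y-x)\cdot\nabla f)\,G$. Without the cutoff, the variations with $\psi=G$ and $\Xi=(y-x)G$ would give
\[
N_0H_0=2t\int|Df|^2G,\qquad t\de_t(N_0H_0)=\int|(y-x)\cdot\nabla f|^2G .
\]
The cutoff adds errors coming from $B_{7/4}\setminus B_{5/4}$. By Caccioppoli's inequality they are at most $Ct^{-C}e^{-1/(16t)}\int_{B_2}|f|^2$. By \eqref{e:doubling}, $H_0\ge(t/C)^{C\Lambda}\int_{B_2}|f|^2$. So for $t\le2t_0$, if $c_0$ is small, the identities
\[
N_0=\frac{2t}{H_0}\int|Df|^2G,\qquad t\de_tN_0=\frac1{H_0}\int|(y-x)\cdot\nabla f-N_0f|^2G
\]
hold up to errors of size at most $t/2$. This gives \eqref{e:NW}, because replacing $N_0$ by $N$ in the last integral adds $t^2H_0$. In particular $N\ge0$ is nondecreasing in $t$, and
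\[
N(x,t)\log2\le L(x,2t_0)-L(x,t_0)\le C\Lambda\log(1/t_0)\le C\Lambda^2 .
\]

The moments of $Y$ follow from $t\de_t\gamma=(t+Y-\frac m2)\gamma$ and $t\de_tY=-Y$. The left side of \eqref{e:two} equals
\[
\frac1{H(x')}\Bigl|\int f\cdot\bigl((y-x)\cdot\nabla f-N(x)f\bigr)\gamma_{x',t}\Bigr| .
\]
Now use the Cauchy--Schwarz inequality, \eqref{e:NW}, and $\gamma_{x',t}^2/\gamma_{x,t}=e^{|x'-x|^2/2t}\gamma_{2x'-x,t}$.
\end{proof}

Let $A$ be a large constant, to be fixed depending only on $m$.

\begin{definition}
Let $M\ge1$. A ball $B_r(x_0)$ is \emph{$M$-admissible} if $B_{Ar}(x_0)\subset B_{2/3}$, $Ar\le\sqrt{t_0}$, and $N(x,(Ar)^2/4M)\le M$ for all $x\in B_{Ar}(x_0)$.
\end{definition}

An $M$-admissible ball is $M'$-admissible for all $M'\ge M$. Until Section~\ref{s:6} we fix an $M$-admissible ball. With $t=\rho^2/4M$ we define
\[
h(x,\rho)=\frac{L(x,t)}{2M},\qquad\nu(x,\rho)=\frac{N(x,t)}M,\qquad\bP_{x,\rho}=\frac{|f|^2\gamma_{x,t}\,dy}{H(x,t)} .
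\]
The Gaussian here is a multiple of $\rho^{-m}e^{-M|y-x|^2/\rho^2}$. We choose the origin and the unit of length so that the admissible ball is $B_1$; the factor $e^t\in[1,e]$ is left unchanged. All centers considered below lie in $B_A$, and all scales are at most $A$.

\begin{lemma}\label{l:basic}
The function $\nu=\rho\de_\rho h$ takes values in $[0,1]$ and is nondecreasing in $\rho$, with $W=\frac M2\rho\de_\rho\nu$. Moreover $|\nabla_xh|\le2/\rho$ and
\begin{equation}\label{e:tilt}
h(x+v,\rho)-h(x,\rho)+\frac{|v|^2}{2\rho^2}=\frac1{2M}\log\int e^{2Mv\cdot(y-x)/\rho^2}\,d\bP_{x,\rho}(y).
\end{equation}
In particular $h(x,\rho)+|x|^2/2\rho^2$ is convex in $x$. Furthermore:
\begin{itemize}
\item[(i)] $\nu(x',\rho)\le\nu(x,2\rho)+5|x-x'|/\rho$.
\item[(ii)] If $K>1$ and $\nu(\cdot,K^2\rho)-\nu(\cdot,\rho)\le\eps$ at both $x$ and $x'$, then
\[
|h(x,\rho)-h(x',\rho)|\le\eps\log K+6|x-x'|/(K\rho).
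\]
\item[(iii)] Let $x\in B_{A/2}$, $\nu(x,\rho)\le\beta'<\beta\le1$ and $\beta M\ge1$. Then the ball of center $x$ and radius $(\beta-\beta')\rho/(10A)$ is $\beta M$-admissible.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:NW}, $W\ge0$ and $|\nabla L|^2\le4\int|Df|^2\gamma/H\le2N/t$. Formula \eqref{e:tilt} comes from the ratio of two Gaussians. For (i), use
\[
\nu(x',\rho)\log2\le h(x',2\rho)-h(x',\rho)\le\nu(x,2\rho)\log2+3|x-x'|/\rho .
\]
For (ii), let $d=h(x,\cdot)-h(x',\cdot)$. Then $|d(\rho)-2d(K\rho)+d(K^2\rho)|\le\eps\log K$, and $|d(s)|\le2|x-x'|/s$ for every $s$. For (iii), note that by (i) we have $\nu(\cdot,\rho/2)\le\beta$ on the ball of center $x$ and radius $(\beta-\beta')\rho/10$.
\end{proof}

\section{Small frequency drop implies flatness}\label{s:3}

Suppose that $\nu(x,\cdot)$ is almost constant and that $h$ does not grow along a $k$-plane $V$ through $x$. By \eqref{e:tilt}, $\bP_{x,\rho}$ then concentrates near the $2$-plane $V^\perp$. We show that it must charge every direction of $V^\perp$, with a lower bound that depends on the frequency drop and not on the size of the frequency.

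We need a Carleman estimate on the cylinder $\R\times\mathbb S^{m-1}$. Let $F(\tau,\xi)=e^{k\tau/2}f(x+\rho e^\tau\xi)$. Up to a constant factor and a boundary term, the energy of $f$ equals $\int|\nabla F|^2+\frac{k^2}4|F|^2$. So $F$ locally minimizes this functional, and the corresponding inner and outer variations vanish.

\begin{lemma}\label{l:carleman}
Let $\chi$ be a smooth compactly supported function on the cylinder, and let $\phi$ be smooth near $\operatorname{spt}\chi$. Suppose that on $\operatorname{spt}\chi$ the $C^4$ norm of $\phi$ is at most $\Gamma$, where $\Gamma\ge1$, and
\[
\de_\tau^2\phi+\lambda_{\max}(D_\xi^2\phi)\le-10^{-3}.
\]
Let $K\ge10^4$ and $K\Gamma^2\le c\alpha$, with $c=c(m)$ small, and put $\varphi=(\alpha+\frac k2)\tau+K\phi$. Then
\[
\alpha^2\int\chi^2e^{-2\varphi}|F|^2\le\int e^{-2\varphi}|2\nabla\chi\cdot\nabla F+F\Delta\chi|^2 .
\]
\end{lemma}

\begin{proof}
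Put $G=\chi e^{-\varphi}F$, $Z=2\nabla\varphi\cdot\nabla G+G\Delta\varphi$ and $R=e^{-\varphi}(2\nabla\chi\cdot\nabla F+F\Delta\chi)$. For a smooth real function $F$,
\[
\Delta G+(|\nabla\varphi|^2-\tfrac{k^2}4)G+Z-R=\chi e^{-\varphi}(\Delta F-\tfrac{k^2}4F).
\]
Multiply by $Z$, or by $\psi G$ with $\psi$ smooth, and integrate by parts. We obtain
\begin{gather}
\int|Z|^2-R\cdot Z=\int2D^2\varphi(\nabla G,\nabla G)+2D^2\varphi(\nabla\varphi,\nabla\varphi)|G|^2-\tfrac12\Delta^2\varphi\,|G|^2,\label{e:c1}\\
\int\psi|\nabla G|^2=\int\bigl(\psi(|\nabla\varphi|^2-\tfrac{k^2}4)+\tfrac12\Delta\psi\bigr)|G|^2+\psi\,G\cdot(Z-R),\label{e:c2}
\end{gather}
up to an inner variation along $\chi^2e^{-2\varphi}\nabla\varphi$ and outer variations of $F$. With these variations included, each identity has the form $\int a(\nabla F,\nabla F)+b\cdot\nabla|F|^2+b_0|F|^2=0$, with smooth compactly supported coefficients and $a$ symmetric. Its validity for all smooth real $F$ forces $a=0$ and $b_0=\operatorname{div}b$, so it holds for $Q$-valued $F$ as well. Hence our minimizer satisfies \eqref{e:c1} and \eqref{e:c2}.

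Suppose that the lemma fails, and normalize the $L^2$ norms so that $\|G\|=1$ and $\|R\|\le\alpha$. Note that $D^2\varphi=KD^2\phi$ and $|\nabla\varphi|^2-\frac{k^2}4=\alpha^2+O(K\Gamma\alpha)$. From \eqref{e:c2} with $\psi=1$ and from \eqref{e:c1},
\[
\|\nabla G\|^2\le C\alpha^2+\|Z\|,\qquad\|Z\|^2\le CK\Gamma(\alpha^2+\|\nabla G\|^2).
\]
Thus $\|\nabla G\|\le C\alpha$ and $\|Z\|\le C\alpha(K\Gamma)^{1/2}$. The definition of $Z$ then gives $\|\de_\tau G\|\le CK\Gamma$.

Take $\psi=-\de_\tau^2\phi-10^{-3}$. By hypothesis $D^2\phi(\nabla G,\nabla G)\le\psi|\nabla G|^2+C\Gamma|\de_\tau G||\nabla G|$. Hence, by \eqref{e:c2},
\[
\int D^2\phi(\nabla G,\nabla G)\le\alpha^2\int\psi|G|^2+CK\Gamma^2\alpha .
\]
Also $D^2\phi(\nabla\varphi,\nabla\varphi)=\alpha^2\de_\tau^2\phi+O(K\Gamma^2\alpha)$. So the right side of \eqref{e:c1} is at most $-10^{-3}K\alpha^2$ if $c$ is small. The left side is at least $-\alpha^2/4$, a contradiction.
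\end{proof}

Let $C_0=2^{13}>2e^8$.

\begin{proposition}[Spreading]\label{p:spread}
There is $\lambda_0=\lambda_0(m)>0$ with the following property. Let $0<\lambda\le\lambda_0$ and $0<a\le\lambda^3$, and let $V$ be a $k$-dimensional subspace. Set
\[
J=[\rho/C_0,C_0\rho],\qquad\Theta=\nu(x,C_0\rho)-\nu(x,\rho/C_0)+1/M .
\]
Assume that $\nu(x,\rho)\ge\frac12$, that $\Theta\le a\lambda^{40}$, and that
\[
h(x+v,s)\le h(x,s)+a\lambda^3\qquad\text{for all }v\in V\text{ with }|v|=a\rho\text{ and all }s\in J .
\]
Then for every unit vector $e\perp V$ there is $s\in J$ such that
\[
\bP_{x,s}\bigl(B_{\lambda\rho}(x+\rho e)\bigr)\ge\exp(-\lambda^{-20}M\Theta).
\]
\end{proposition}

\begin{proof}
Take $x=0$ and $\rho=1$, and write $\bP_s=\bP_{0,s}$. Note that $M\Theta\ge1$, so $M$ is large. Apply \eqref{e:tilt} and Markov's inequality to the vectors $\pm ae_j$, where $(e_j)$ is an orthonormal basis of $V$. For $s\in J$ this gives
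\[
\bP_s(|\pi_Vy|\ge\lambda^2)\le2k\,e^{-cMa\lambda^2}\le\exp(-\lambda^{-20}M\Theta).
\]
Suppose that the conclusion fails. Then $U=\{|\pi_Vy|\ge\lambda^2\}\cup B_\lambda(e)$ satisfies
\begin{equation}\label{e:U}
\bP_s(U)\le2\exp(-\lambda^{-20}M\Theta)\qquad\text{for all }s\in J .
\end{equation}

\emph{Step 1: a power weight.} Write $y=e^\tau\xi$, let $\alpha=M\nu(0,1)\in[M/2,M]$, and put
\[
\sigma=|f|^2|y|^{-2\alpha-m}\,dy=|F|^2e^{-(2\alpha+k)\tau}\,d\tau\,d\xi .
\]
The integral $\int_0^\infty s^{-2\alpha-m}e^{-M|y|^2/s^2}\frac{ds}s$ is a constant multiple of $|y|^{-2\alpha-m}$. At least half of it comes from $s\in[|y|/2,2|y|]$, because the variable $M|y|^2/s^2$ has a Gamma distribution of mean $\alpha+\frac m2$. Moreover
\[
0\le2M\bigl(h(0,s)-h(0,1)\bigr)-2\alpha\log s\le CM\Theta\qquad\text{on }J .
\]
After multiplying $f$ by a constant, we therefore have, for all Borel sets $E\subset\{|\tau|\le8\}$,
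\begin{equation}\label{e:mellin}
c\int_J\bP_s(E)\frac{ds}s\le\sigma(E)\le e^{CM\Theta}\sup_{s\in J}\bP_s(E).
\end{equation}
Since $\int_1^2W\frac{ds}s\le M$, we have $W\le CM$ for at least half of the $s\in[1,2]$. For these $s$, Lemma~\ref{l:gauss} and Chebyshev's inequality give $\bP_s(s/2\le|y|\le2s)\ge\frac12$. Hence $\sigma(|\tau|\le\frac32)\ge c$.

\emph{Step 2: a barrier.} Let $d=|\pi_V\xi|$, let $\vartheta$ be the polar angle of $\pi_{V^\perp}\xi$ measured from $e$, and let $\zeta=\tau+i\vartheta$ with $|\vartheta|\le\pi$. For $j=1,\dots,4$ put
\[
\Omega_j=\{|\tau|<4+j,\ d<je^8\lambda^2,\ |\zeta|>\lambda/(4j)\}.
\]
On $\Omega_4$ define, with $C'=C'(m)$ large,
\[
\phi_1=-\frac1{|2\sinh(\zeta/2)|}-\frac{\tau^2}{1000},\qquad\phi=\phi_1-C'\lambda^{-3}d^2 .
\]
The modulus of a holomorphic function is subharmonic, so $\de_\tau^2\phi_1+\de_\vartheta^2\phi_1\le-1/500$. The first and second derivatives of $\phi_1$ in $(\tau,\vartheta)$ are $O(\lambda^{-2})$ and $O(\lambda^{-3})$. Hence, for a unit vector $v$ tangent to the sphere at $\xi$,
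\begin{gather*}
D_\xi^2\phi_1(v,v)\le\de_\vartheta^2\phi_1+C\bigl(\lambda^{-3}|\pi_Vv|^2+\lambda^{-2}d\,|\pi_Vv|+\lambda^{-3}d^2\bigr),\\
D_\xi^2(d^2)(v,v)=2|\pi_Vv|^2-2d^2 .
\end{gather*}
As $d\le C\lambda^2$, we get $\lambda_{\max}(D_\xi^2\phi)\le\de_\vartheta^2\phi_1+C\lambda$. So $\phi$ satisfies the differential inequality of Lemma~\ref{l:carleman}. From $|2\sinh(\zeta/2)|^2=2\cosh\tau-2\cos\vartheta$ we also get
\[
\phi\le-\tfrac13\ \text{ if }|\tau|\le\tfrac32,\qquad\phi\ge-\tfrac16\ \text{ if }5\le|\tau|\le8 .
\]

\emph{Step 3: conclusion.} Take $\chi$ equal to $1$ on $\Omega_2$ and supported in $\Omega_3$, with $|\nabla\chi|+|\Delta\chi|\le\Gamma:=\lambda^{-9}$. Take $K=M\Theta/\lambda$. Then Lemma~\ref{l:carleman} applies. Together with Caccioppoli's inequality, it gives
\[
\int_{\Omega_2}e^{-2K\phi}\,d\sigma\le C\Gamma^4\int_{\Omega_4\setminus\Omega_1}e^{-2K\phi}\,d\sigma .
\]
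We have $\{|\tau|\le\frac32\}\subset\Omega_2\cup U$ and $\Omega_4\setminus\Omega_1\subset\{5\le|\tau|\le8\}\cup U$. So \eqref{e:U} and \eqref{e:mellin} yield
\[
c\,e^{2K/3}\le C\Gamma^4e^{CM\Theta}\bigl(e^{K/3}+e^{2K\Gamma}\exp(-\lambda^{-20}M\Theta)\bigr).
\]
Since $M\Theta\ge1$, this is false when $\lambda_0$ is small.
\end{proof}

Our first application is a codimension two version of the simplex lemma of \cite{Log}. For $\kappa>0$ define the set of high frequency points
\[
\cF_r=\{x\in B_2:\nu(x,r)\ge1-\kappa\}.
\]
Note that $\cF_r\subset\cF_{r'}$ for $r\le r'$.

\begin{corollary}[Flatness]\label{c:flat}
For every $\delta>0$ there is $\kappa\in(0,\delta)$ such that the following holds when $A$ and $M$ are large, depending on $m$ and $\delta$. If $r\le40m$, every subset of $\cF_r$ of diameter at most $r$ lies within $\delta r$ of a $k$-plane.
\end{corollary}

\begin{proof}
Otherwise the subset contains points $x_1,\dots,x_m$, each at distance at least $\delta r$ from the affine span of the preceding ones. Their convex hull contains a closed $(m-1)$-dimensional disc of radius $\delta_1r$, with $\delta_1=\delta_1(m,\delta)$. Call its center $\bar x$.

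Let $K$ be large and $\rho=Kr$, and assume that $\kappa\log K\le K^{-2}$ and $M\ge K^2$. Let $x$ lie in the convex hull and let $s\in[\rho/2C_0,C_0\rho]$. Since $\nu\le1$, for each $i$ we have
\[
h(x,s)\ge h(x,K^2r)-\log\frac{K^2r}s\ge h(x_i,K^2r)-\frac2{K^2}-\log\frac{K^2r}s\ge h(x_i,s)-\frac C{K^2}.
\]
The convexity in Lemma~\ref{l:basic} gives $h(x,s)\le\max_ih(x_i,s)+CK^{-2}$. Hence
\begin{equation}\label{e:const}
|h(x,s)-h(x_1,s)|\le CK^{-2}.
\end{equation}
Comparing the scales $\rho/2C_0$ and $\rho/C_0$, we get $\nu(\bar x,\rho/C_0)\ge1-CK^{-2}$. So $\Theta\le CK^{-2}$ at $\bar x$.

For $K$ large, Proposition~\ref{p:spread} applies at $\bar x$ with $\lambda=\lambda_0$, $a=\delta_1/K$, and with $V$ and $e$ parallel to the disc. By \eqref{e:tilt}, for some $s\in J$,
\[
h(\bar x+a\rho e,s)\ge h(\bar x,s)+c\,\delta_1/K-CK^{-2}.
\]
This contradicts \eqref{e:const} for $K$ large.
\end{proof}

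\section{An approximating Lipschitz graph}\label{s:4}

We use two small parameters $\eta$ and $\theta$, which will depend only on $m$, and a much smaller dyadic number $\delta$. Then $\kappa$ and $A$ are given by Corollary~\ref{c:flat}, and $M$ is large. In this section and the next, constants may depend on $\eta$ and $\theta$, but not on $\delta,\kappa,A,M$. We also fix $r_0>0$.

By Corollary~\ref{c:flat} we can rotate the coordinates $x=(z,w)\in\R^k\times\R^2$ so that $\cF_2$ lies within $4\delta$ of the graph of a constant function $u_{S_0}$, with $|u_{S_0}|\le\frac52$. Here $S_0=[-1,1)^k$. For a dyadic subcube $S$ of $S_0$ of side $\ell(S)$, let $\cF(S)$ be the set of points of $\cF_{\ell(S)}$ with $z\in9S$. Dilated cubes are taken closed.

We call $S$ \emph{thin} if the projections of the points of $\cF(S)$ lying over $3S$ are within $\eta\ell(S)$ of a $(k-1)$-plane, and \emph{thick} otherwise. If $S$ is thick, an affine function bounded by $b$ at those projections is bounded by $Cb$ on $9S$.

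Starting from $S_0$, we construct a family $\cT$ of cubes and affine maps $u_S:\R^k\to\R^2$ such that
\begin{equation}\label{e:plane}
|w-u_S(z)|\le40m\delta\,\ell(S)\qquad\text{for }(z,w)\in\cF(S).
\end{equation}
Let $S$ be $S_0$ or a child of a cube $\hat S\in\cT$.
\begin{itemize}
\item We stop at $S$ if it is \emph{small}, that is $\ell(S)<10r_0$, or if it is thin.
\item Otherwise, if $S\ne S_0$, the set $\cF(S)\subset\cF(\hat S)$ has diameter at most $20m\ell(S)$. By Corollary~\ref{c:flat} it lies within $20m\delta\ell(S)$ of a $k$-plane. By thickness, this plane is the graph of a map $u_S$ satisfying \eqref{e:plane} and $|\nabla u_S-\nabla u_{\hat S}|\le C\delta$.
\item If $|\nabla u_S|>\theta$, we stop at $S$ and call it \emph{tilted}. If not, we put $S$ in $\cT$.
\end{itemize}
The stopping cubes form a finite partition of $S_0$.

\begin{lemma}\label{l:graph}
There is a $3\theta$-Lipschitz map $u:\R^k\to\R^2$ such that $|u-u_S|\le C\delta\ell(S)$ on $3S$ for all $S\in\cT$.
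\end{lemma}

\begin{proof}
If $\cT$ is empty, take $u=u_{S_0}$. Let $S,S'\in\cT$, $z\in3S$ and $z'\in3S'$. Let $S''\supset S$ be the smallest dyadic cube with $\ell(S'')\ge\ell(S')$ and $3S'\subset9S''$. By \eqref{e:plane} and thickness, $u_{S''}$ is within $C\delta\ell(S'')$ of $u_S$ on $3S$ and of $u_{S'}$ on $3S'$. Since $\ell(S'')\le C(\ell(S)+\ell(S')+|z-z'|)$,
\[
|u_S(z)-u_{S'}(z')|\le2\theta|z-z'|+C'\delta(\ell(S)+\ell(S')).
\]
Now define, componentwise,
\[
u(z)=\inf\{u_{S'}(z')+C'\delta\ell(S')+2\theta|z-z'|:S'\in\cT,\ z'\in3S'\}.\qedhere
\]
\end{proof}

Write $X(z)=(z,u(z))$. Since $\cF(S)\ne\emptyset$ for $S\in\cT$, Lemma~\ref{l:basic}(i) gives
\begin{equation}\label{e:high}
\nu(X(z),\rho)\ge1-\kappa-C\,\frac{\ell(S)+\dist(z,S)}\rho\qquad\text{for }S\in\cT,\ \rho\ge2\ell(S).
\end{equation}

\begin{definition}
Let $0<\eps\le\frac12$. A cube $S\in\cT$ of side $\ell$ is \emph{$\eps$-regular} if $\ell\le\eps$ and $\nu(X(z),\ell/\eps)-\nu(X(z),\eps\ell)\le\eps$ for all $z\in5S$.
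\end{definition}

\begin{lemma}\label{l:pack}
The cubes of $\cT$ which are not $\eps$-regular have total volume at most $C\eps^{-2m}$.
\end{lemma}

\begin{proof}
Those with $\ell>\eps$ contribute at most $C\log(1/\eps)$. For any other, Lemma~\ref{l:basic}(i) gives a ball of radius $c\eps^2\ell$, centered in $5S$, on which $\nu(X(z),2\ell/\eps)-\nu(X(z),\eps\ell/2)\ge\eps/2$. For fixed $z$, the sum of these differences over all dyadic $\ell$ is at most $C\log(1/\eps)$. Integrating in $z$ gives the bound $C\eps^{-2k-1}\log(1/\eps)$.
\end{proof}

Let $C_1=C_0^6$ and $\omega(z,\ell)=\nu(X(z),C_1\ell)-\nu(X(z),\ell/C_1)$. We call vectors of $\{0\}\times\R^2$ vertical.

\begin{proposition}\label{p:vertical}
One can choose $\theta$ and $\eps_0>0$, depending only on $m$, so that the following holds. Let $S$ be $\eps$-regular with $\eps\le\eps_0$, and let $\ell=\ell(S)$. For $z,z'\in5S$ and $s\in[\ell/C_1,C_1\ell]$,
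\begin{equation}\label{e:first}
\nu(X(z),s)\ge\tfrac12,\qquad|h(X(z),s)-h(X(z'),s)|\le C\eps^{1/2}.
\end{equation}
For $z\in3S$, $s\in[\ell,32\ell]$ and every vertical vector $b$ with $|b|\le s$,
\begin{equation}\label{e:vertical}
h(X(z)+b,s)\ge h(X(z),s)+c\,|b|/s-C\bigl(\omega(z,\ell)+1/M\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The first bound in \eqref{e:first} follows from \eqref{e:high} with $\rho=\ell/\eps$. The second follows from Lemma~\ref{l:basic}(ii) with $K=(C_1\eps)^{-1/2}$.

We apply Proposition~\ref{p:spread} with
\[
x=X(z),\quad\rho=C_0s,\quad V=\R^k\times\{0\},\quad e=b/|b|,\quad\lambda=\lambda_0,\quad a=\min\{\lambda_0^3,(32C_0)^{-1}\}.
\]
For $v\in V$ with $|v|=a\rho$ we have $z+v\in5S$ and $|x+v-X(z+v)|\le3\theta a\rho$. So, by \eqref{e:first}, the hypotheses hold if $\theta$ and $\eps_0$ are small.

Let $d=h(x+b,\cdot)-h(x,\cdot)$ and $\omega'=\omega(z,\ell)+1/M$. The conclusion of Proposition~\ref{p:spread} and \eqref{e:tilt} give $s'\in[s,C_0^2s]$ with
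\[
d(s')\ge C_0^{-4}|b|/s-C\omega' .
\]
It remains to pass from $s'$ to $s$. Let $s''=C_0^5s$, so that $|d(s'')|\le2C_0^{-5}|b|/s$. Write $\log s'=(1-\tau)\log s+\tau\log s''$, where $0\le\tau\le\frac25$. As functions of the logarithm of the scale, $h(x+b,\cdot)$ is convex and $h(x,\cdot)$ is affine on $[s,s'']$ up to an error $C\omega'$. Hence $d(s')\le(1-\tau)d(s)+\tau d(s'')+C\omega'$, and \eqref{e:vertical} follows.
\end{proof}

Let $S$ be $\eps_0$-regular, $z_0,z_1\in3S$ and $z_\tau=(1-\tau)z_0+\tau z_1$ with $\tau\in[0,1]$. The vector $b=(1-\tau)X(z_0)+\tau X(z_1)-X(z_\tau)$ is vertical, and $|b|\le\ell$ as $\theta$ is small. Combining \eqref{e:vertical} with the convexity in Lemma~\ref{l:basic}, we obtain for $s\in[\ell,32\ell]$
\begin{equation}\label{e:interp}
\begin{split}
h(X(z_\tau),s)+c\,\frac{|b|}s\le{}&(1-\tau)h(X(z_0),s)+\tau h(X(z_1),s)\\
&+C\Bigl(\frac{|z_1-z_0|^2}{s^2}+\omega(z_\tau,\ell)+\frac1M\Bigr).
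\end{split}
\end{equation}

The next proposition is the main estimate of the paper. Its proof controls the bending of the graph at scale $r$ by the frequency drop at a larger scale $r/a$, where $a$ depends on the point. Fix a coordinate vector $e$ of $\R^k$. For $S\in\cT$, $z\in2S$ and $v=\frac12\ell(S)e$, set
\[
\beta(S,z)=\frac{|u(z+v)+u(z-v)-2u(z)|}{\ell(S)} .
\]
By Lemma~\ref{l:graph}, $\beta\le C\delta$.

\begin{proposition}[Square function estimate]\label{p:square}
$\displaystyle\sum_{S\in\cT}\int_{2S}\beta(S,z)^2\,dz\le C\delta$.
\end{proposition}

\begin{proof}
Let $a_*$ be the smallest dyadic number not less than $M^{-1/2}$. We may assume $a_*\le\delta$. Fix $S$ and $z$, and let $r=\ell(S)$. For a dyadic $a\in[a_*,\delta]$ put $\rho_j=4^jr/a$, $v_j=4^jv$ and $j_0=\log_2(1/a)$. We call $a$ \emph{good} for $(S,z)$ if, for all $0\le j<j_0$:
\begin{itemize}
\item[(G1)] $S$ has an ancestor $S^j$ of side $\rho_j$, and $S^j$ is $\eps_0$-regular;
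\item[(G2)] $\omega(z+iv_j,\rho_j)\le(3/2)^ja^2$ for $i=0,\pm1$.
\end{itemize}
Define
\begin{gather*}
b=\tfrac12\bigl(X(z+v)+X(z-v)\bigr)-X(z),\\
E(v',s)=\tfrac12\bigl(h(X(z+v'),s)+h(X(z-v'),s)\bigr)-h(X(z),s).
\end{gather*}

\emph{Step 1: if $a$ is good and $s\in[\rho_0,2\rho_0]$, then}
\begin{equation}\label{e:good}
|E(v,s)|+|b|/s\le Ca^2 .
\end{equation}
Let $s_j=4^js$ and $e_j=(3/2)^ja^2$. The points $z$, $z\pm v_j$ and $z\pm4v_j$ lie in $3S^j$, and $1/M\le a^2$. We have
\begin{align*}
E(v_j,s_j)&\le2E(v_j,4s_j)-E(v_j,16s_j)+Ce_j,\\
E(v_j,16s_j)&\ge-Ce_j,\\
E(v_j,4s_j)&\le\tfrac14E(v_{j+1},s_{j+1})+Ce_j .
\end{align*}
The first inequality holds because, by (G2), $h(X(z+iv_j),\cdot)$ is affine in the logarithm of the scale up to an error $Ce_j$. The second is \eqref{e:interp} with endpoints $z\pm v_j$ and $\tau=\frac12$. The third is the average of the two instances of \eqref{e:interp} with $z_0=z$, $z_1=z\pm4v_j$ and $\tau=\frac14$. Together they give
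\[
E(v_j,s_j)\le\tfrac12E(v_{j+1},s_{j+1})+Ce_j .
\]
The Lipschitz bound on $h$ gives $|E(v_{j_0},s_{j_0})|\le Ca$. Iterating, we get $E(v,s)\le Ca^2$. Finally \eqref{e:interp} gives $c|b|/s\le E(v,s)+Ca^2$, which proves \eqref{e:good}. In particular $\beta=2|b|/r\le Ca$.

\emph{Step 2: if $a_*$ is good, then $\beta^2\le C\omega_*$, where $\omega_*=\sum_{i=0,\pm1}\omega(z+iv,r/a_*)$.} We may assume $b\ne0$. Let $x_i=X(z+iv)$. Choose $s\in[r/a_*,2r/a_*]$ such that $\sum_iW(x_i)\le CM\omega_*$ at time $s^2/4M$. Put
\[
p_\pm=x_0\pm C'\frac sM\frac b{|b|}.
\]
If $C'=C'(m)$ is large, \eqref{e:vertical} and (G2) give $h(p_\pm,s)-h(x_0,s)\ge cC'/M$. Since $h(x,s)+|x-x_0|^2/2s^2$ is convex and $M$ is large, it follows that
\[
\pm b\cdot\nabla h(p_\pm,s)\ge c|b|/s .
\]

Apply \eqref{e:two} with $x=x_i$ and $x'=p_\pm$. By \eqref{e:good}, $2p_\pm-x_i$ is within $Cs/M$ of $x_{-i}$, and $M|E(v,s)|\le C$. Moreover $L=2Mh$ is $(4M/s)$-Lipschitz and $|p_\pm-x_i|^2\le Cs^2/M$. Hence the exponential in \eqref{e:two} is bounded. Taking the second difference in $i$, we find
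\[
\bigl|N(x_0)-\tfrac12N(x_1)-\tfrac12N(x_{-1})-M\,b\cdot\nabla h(p_\pm,s)\bigr|\le C(M\omega_*)^{1/2}.
\]
Subtracting the two cases gives $M|b|/s\le C(M\omega_*)^{1/2}$. As $s\le2rM^{1/2}$, the claim follows.

\emph{Step 3: summation.} If $\delta$ is not good, we use $\beta\le C\delta$. Otherwise we apply Step 1 or Step 2 to the smallest good number. In all cases
\begin{equation}\label{e:layer}
\beta^2\le C\omega_*\mathbf 1_{\{a_*\text{ good}\}}+C\sum_aa^2\,\mathbf 1_{\{a\text{ not good}\}},
\end{equation}
where the sum runs over the dyadic $a\in[a_*,\delta]$.

Fix $a$. The cubes $S$ for which some $S^j$ does not exist have side larger than $a^3$, so their total volume is at most $C\log(1/a)$. For each $j$, the cubes for which $S^j$ is not $\eps_0$-regular have total volume at most $C$, by Lemma~\ref{l:pack}. So failures of (G1) contribute at most $C\sum_aa^2\log(1/a)\le C\delta$ to the sum in the statement.

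Suppose now that (G1) holds. By \eqref{e:high}, each pair $(z',\rho)=(z+iv_j,\rho_j)$ in (G2) satisfies
\[
z'\in3S_0,\qquad\rho\le1,\qquad\nu(X(z'),\rho/C_1)\ge1-C\delta .
\]
Let $\bar\omega=\omega$ on pairs with these properties and $\bar\omega=0$ elsewhere. As $\nu\le1$ is monotone, $\sum_{\rho\text{ dyadic}}\bar\omega(z',\rho)\le C\delta$ for every $z'$. Hence the first term of \eqref{e:layer} contributes at most $C\delta$.

For fixed $a,i,j$ we change variables from $(z,r)$ to $(z',\rho)$, which is a translation for each $r$. The failures of (G2) then contribute at most
\[
C\sum_j\sum_\rho\int\sum_aa^2\,\mathbf 1_{\{\bar\omega(z',\rho)>(3/2)^ja^2\}}\,dz'\le C\sum_j(2/3)^j\int\sum_\rho\bar\omega(z',\rho)\,dz'\le C\delta .\qedhere
\]
\end{proof}

\begin{corollary}\label{c:tilt}
The tilted cubes have total volume at most $C\delta$.
\end{corollary}

\begin{proof}
The parent $\hat S$ of a tilted cube satisfies $|\de_eu_{\hat S}|\ge\theta/(2\sqrt k)$ for some coordinate vector $e$. Fix $e$ and consider only the corresponding cubes. Take a line parallel to $e$, with its dyadic grid shifted by a number in $[0,2)$. Let $\mathcal J$ be the family of grid intervals $I$ which meet a cube of $\cT$ of side $|I|$. It contains the ancestors of its members up to length $2$.

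Let $d_I$ be the difference quotient of $u$ on $I$. These quotients form a martingale, whose initial values are $O(\delta)$. If $I\in\mathcal J$ meets $S$, its center $z_I$ lies in $2S$, and the increment on $I$ has modulus $\beta_I:=\beta(S,z_I)$. By orthogonality of the increments, every disjoint subfamily $\mathcal J'\subset\mathcal J$ satisfies
\[
\sum_{I\in\mathcal J'}|I|\,|d_I|^2\le C\delta^2+\sum_{I\in\mathcal J}|I|\,\beta_I^2 .
\]
By Lemma~\ref{l:graph}, each point of the line in one of our tilted cubes belongs to an interval $I\in\mathcal J$ with $|d_I|\ge\theta/(4\sqrt k)$. Take for $\mathcal J'$ the maximal such intervals. Now average over the shift, integrate over the lines meeting $S_0$, and apply Proposition~\ref{p:square}.
\end{proof}

\section{Small frequency drop implies regularity away from the graph}\label{s:5}

For $S\in\cT$ let
\[
\cW(S)=\{(z,w):z\in S,\ \ell(S)\le|w-u(z)|\le2\ell(S)\}.
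\]
We show that the frequency improves in $\cW(S)$ when $S$ is regular, and that $\cW(S)$ contains no $Q$-points when $S$ is very regular. In the proofs we use $\ell(S)$ as the unit of length.

\begin{lemma}\label{l:tangent}
Let $S$ be $\eps$-regular with $\eps\le\eps_0$ and $\ell(S)=1$, and let $\dist(x',\cW(S))\le\frac1{10}$. Let $x=X(z)$ be a point of the graph nearest to $x'$, and let $\rho=|x'-x|$. Let $a\le c$ satisfy $a^2\ge\eps^{1/2}+1/M$. Put $x_j=X(z+ae_j)$ for $j=1,\dots,k$, and $V=\operatorname{span}(x_j-x)$. Then $z\in2S$, $\frac12\le\rho\le3$, $|\pi_V(x'-x)|\le Ca$, and
\[
|h(x+v,s)-h(x,s)|\le Ca^2\qquad\text{for }v\in V,\ |v|\le3a,\ s\in[1/C_1,C_1].
\]
\end{lemma}

\begin{proof}
The first two claims hold because $u$ is $3\theta$-Lipschitz. Take a simplex of diameter $Ca$ containing $B_{3a}(z)$. By \eqref{e:interp} and \eqref{e:first}, on each segment in the simplex $u$ is within $Ca^2$ of its linear interpolant. Interpolating $k$ times, we see that $u$ is within $Ca^2$ of an affine map on the simplex. So $x+v$ is within $Ca^2$ of $X(5S)$ whenever $v\in V$ and $|v|\le3a$.

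With \eqref{e:first} this gives the bound on $h$. It also gives $|x'-x-v|\ge\rho-Ca^2$ for all such $v$, whence $|\pi_V(x'-x)|\le Ca$.
\end{proof}

\begin{proposition}\label{p:low}
There is $\eps_1=\eps_1(m)\le\eps_0$ with the following property. If $S$ is $\eps$-regular, $1/M\le\eps\le\eps_1$ and $\lambda=\eps^{1/56}$, then $\nu(x',c\sqrt\lambda\,\ell(S))\le C\lambda$ for all $x'\in\cW(S)$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{l:tangent} with $a=\lambda^4$. Since $\Theta\le2\eps$, the hypotheses of Proposition~\ref{p:spread} hold at $(x,\rho)$. Choosing $e$ in the direction of $\pi_{V^\perp}(x'-x)$, we find $s\in[c,C]$ with $\bP_{x,s}(B_{4\lambda}(x'))\ge e^{-M\lambda}$.

Let $s'=\sqrt\lambda\,s$. Comparing the Gaussians of $(x',s')$ and $(x,s)$ on $B_{4\lambda}(x')$ gives
\[
h(x',s')\ge h(x,s)+\frac{\rho^2}{2s^2}-C\lambda .
\]
For all $y$ we have $\frac{|y-x|^2}{s^2}-\frac{|y-x'|^2}{4s'^2}\le\frac{\rho^2}{s^2-4s'^2}$. Therefore
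\[
h(x',2s')\le h(x,s)+\frac{\rho^2}{2s^2}+C\lambda+\frac{C\log(1/\lambda)}M .
\]
Subtracting, and using $M\ge\lambda^{-2}$, we obtain $\nu(x',s')\le C\lambda$.
\end{proof}

\begin{proposition}\label{p:nozero}
There is $q=q(m)\ge2$ such that the following holds when $M$ is large, depending on $m,n,Q$. If $S$ is $M^{-q}$-regular, then no point of $\Delta_Q$ lies within $\ell(S)/10$ of $\cW(S)$.
\end{proposition}

\begin{proof}
Suppose that $x'$ is such a point. Put $\eps=M^{-q}$ and use Lemma~\ref{l:tangent} with $a=2M^{-1/2}$; write also $x_0=x$. Call a quantity \emph{negligible} if it is bounded by $M^C\eps^{1/2}$, with $C$ independent of $q$. We will show that near $x'$ the map $f$ has energy at least a negative power of $M$, but almost none in $m-1$ of the directions.

\emph{Step 1: approximate symmetries.} Let $s_0=\rho\,\nu(x,1)^{-1/2}$. Choose $s\in[s_0,(1+1/M)s_0]$ such that $W(x_j)\le CM^2\eps$ for $j=0,\dots,k$ at time $s^2/4M$. Put $\alpha=N(x)$ at this time, so that $M\rho^2/s^2=\alpha+O(1)$. By \eqref{e:first} and the regularity of $S$, the numbers $N(x_j)-\alpha$ and $L(x_j)-L(x)$ are $O(M\eps^{1/2})$.

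Let $v=\pi_V(y-x)$, and let $(r,\vartheta)$ be polar coordinates for $\pi_{V^\perp}(y-x)$. For $C'=C'(m)$ large, the set
\[
\mathcal R=\{|r-\rho|\le C'a,\ |v|\le C'a\}
\]
contains $B_a(x')$ and satisfies $\bP_{x,s}(\mathcal R)\ge\frac12$. Indeed, $v$ is controlled by Lemma~\ref{l:tangent}, \eqref{e:tilt} and Markov's inequality, and $|y-x|$ by the moments in Lemma~\ref{l:gauss}.

Since $x_j-x\in V$, on $\mathcal R$ the Gaussians centered at $x_0,\dots,x_k$ are all comparable to the same multiple of $(r/\rho)^{-2\alpha}$. Normalize $f$ so that $\int_{\mathcal R}|f|^2(r/\rho)^{-2\alpha}=1$. By \eqref{e:NW},
\[
\int_{\mathcal R}|Df|^2(r/\rho)^{-2\alpha}\le CM^2,\qquad\int_{\mathcal R}|(y-x_j)\cdot\nabla f-\alpha f|^2(r/\rho)^{-2\alpha}\le CM^2\eps .
\]
Taking differences in $j$, we deduce
\begin{equation}\label{e:sym}
\int_{\mathcal R}\bigl(|\nabla_Vf|^2+|r\de_rf-\alpha f|^2\bigr)(r/\rho)^{-2\alpha}\le CM^3\eps .
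\end{equation}
Write $x'=(r',\vartheta',v')$. Then $|r'-\rho|\le C/M$, so the weight is comparable to $1$ where $|r-r'|\le1/M$.

\emph{Step 2: a lower bound for the energy near $x'$.} By \eqref{e:sym}, the function $(r/\rho)^{-\alpha}(\int|f|^2d\vartheta)^{1/2}$ of $(r,v)$ has negligible gradient in $L^2$. By Poincar\'e's inequality it differs negligibly in $L^2$ from a constant, and this constant is at least $c$. Let $\sigma=M^{-4}$ and $T=\{|r-r'|\le\sigma,\ |v-v'|\le\sigma\}$. For $q$ large we get $\int_T|f|^2\ge c\sigma^{k+1}$. By \eqref{e:sym} again,
\begin{equation}\label{e:tube}
\int_T|Df|^2\ge c\sigma^{k+1}.
\end{equation}

Next we show that this energy is evenly distributed in $\vartheta$. Let $\Phi$ be smooth, supported in the tube with twice the radius of $T$, and such that $|\nabla\Phi|\le M^C$. Denote derivatives by subscripts, and write $\simeq$ for equality up to negligible terms. The inner variation along $\Phi\,\de_\vartheta$ gives
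\[
\int\Phi_\vartheta|Df|^2=2\int(\nabla\Phi\cdot\nabla f)\cdot f_\vartheta\simeq2\int\Phi_rf_r\cdot f_\vartheta+r^{-2}\Phi_\vartheta|f_\vartheta|^2 .
\]
Since $dy=r\,dr\,d\vartheta\,dv$, \eqref{e:sym} and two integrations by parts give
\[
\int\Phi_rf_r\cdot f_\vartheta\simeq\frac\alpha2\int\Phi_r(|f|^2)_\vartheta\,dr\,d\vartheta\,dv=\frac\alpha2\int\Phi_\vartheta(|f|^2)_r\,dr\,d\vartheta\,dv\simeq\int\Phi_\vartheta|f_r|^2 .
\]
Thus $\int\Phi_\vartheta|Df|^2\simeq2\int\Phi_\vartheta|Df|^2$, so this integral is negligible.

Choose $\Phi_\vartheta=\chi(r,v)(\psi(\vartheta)-\bar\psi)$. Here $\chi$ is a cutoff equal to $1$ on $T$, and $0\le\psi\le1$ is supported in $|\vartheta-\vartheta'|\le\sigma$ and has mean $\bar\psi\ge c\sigma$. From \eqref{e:tube} we obtain, for $q$ large,
\[
D_f(x',M^{-3})\ge c\,\sigma^m=cM^{-4m}.
\]

\emph{Step 3: conclusion.} Since $D_f(x',M^{-2})\le CM^2$, there is $\varrho\in[M^{-3},M^{-2}/2]$ with $D_f(x',2\varrho)\le2^{4m+3}D_f(x',\varrho)$. Let $\Pi$ be the hyperplane spanned by $V$ and the direction $\de_r$ at $x'$. By \eqref{e:sym}, up to a negligible term,
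\[
\int_{B_\varrho(x')}|\nabla_\Pi f|^2\le CM^2\int_{B_\varrho(x')}|f|^2+C\varrho^2D_f(x',\varrho).
\]
By Theorem~\ref{t:known}(ii), the right side is at most $C(m,n,Q)M^{-2}D_f(x',\varrho)$. By Step 2, so is the negligible term, if $q=q(m)$ is large. For $M$ large this contradicts Lemma~\ref{l:hyper}.
\end{proof}

\section{Covering argument and the proof of Theorem \ref{t:main}}\label{s:6}

Let $r_0\in(0,1)$ be the radius in Theorem~\ref{t:main}. Define
\[
\mu(E)=r_0^{-2}|E\cap B_{r_0}(\Delta_Q)|,\qquad\Psi(M)=\sup\{r^{-k}\mu(B_r(x)):B_r(x)\text{ is }M\text{-admissible}\}.
\]
The function $\Psi$ is nondecreasing, and it is finite because $\Psi\le Cr_0^{-2}$. The quotient $r^{-k}\mu(B_r(x))$ does not depend on the unit of length. We need a bound on $\Psi$ which is independent of $r_0$.

\begin{proposition}\label{p:rec}
One can fix $\eta,\delta,\kappa,A$ and a dyadic $\eps_1$, depending only on $m$, and $M_0=M_0(m,n,Q)$, so that for all $M\ge M_0$
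\begin{equation}\label{e:rec}
\Psi(M)\le C+C\,\Psi\bigl((1-\tfrac\kappa2)M\bigr)+\sum_{\substack{\eps\text{ dyadic}\\ 1/M\le\eps\le\eps_1}}\eps^{-C}\,\Psi\bigl(\eps^{1/112}M\bigr).
\end{equation}
Here $C=C(m)$ and $\eps_1^{1/112}\le\frac12$.
\end{proposition}

\begin{proof}
Normalize an $M$-admissible ball to $B_1$ and carry out the construction of Section~\ref{s:4}. For a stopping cube $S$ put
\[
\mathcal C(S)=\{(z,w)\in B_1:z\in S,\ |w-u(z)|\le2\ell(S)\}.
\]
These sets, together with the sets $\cW(S)$ for $S\in\cT$, cover $B_1$. We estimate them in turn, writing $\ell=\ell(S)$.

\emph{Step 1: the terms involving $\Psi(M)$.} Every ball of radius at most $\frac12$ centered in $B_1$ is $M$-admissible. If $S$ is small, then $\mu(\mathcal C(S))\le Cr_0^{-2}\ell^m\le C\ell^k$. If $S$ is tilted, then $\mu(\mathcal C(S))\le C\ell^k\Psi(M)$. By Corollary~\ref{c:tilt}, the tilted cubes contribute at most $C(m,\eta)\,\delta\,\Psi(M)$ in total.

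If $S$ is thin, apply \eqref{e:plane} to its parent, or to $S$ itself if $S=S_0$. We see that $\mathcal C(S)\cap\cF_\ell$ is covered by $C\eta^{1-k}$ balls of radius $\eta\ell$, with $C$ independent of $\eta$. These sets contribute at most $C\eta\Psi(M)$ in total.

We fix $\eta$, and then $\delta$, so that the two coefficients of $\Psi(M)$ add up to at most $\frac12$. This determines $\kappa$ and $A$, which from now on count as dimensional constants.

\emph{Step 2: the regions of lower frequency.} Let $E\subset B_1$ have diameter at most $C\ell$. Suppose that $\nu(\cdot,\rho)\le\beta'<\beta\le1$ on $E$, for some $\rho\le\ell$, and that $\beta M\ge1$. Covering $E$ by the balls of Lemma~\ref{l:basic}(iii), we get
\begin{equation}\label{e:lowcover}
\mu(E)\le C\Bigl(\frac\ell{(\beta-\beta')\rho}\Bigr)^2\ell^k\,\Psi(\beta M).
\end{equation}
We use this with $\rho=\ell$, $\beta'=1-\kappa$ and $\beta=1-\kappa/2$ for two families of sets. The first consists of the sets $\mathcal C(S)\setminus\cF_\ell$ with $S$ thin. The second consists of the sets $\cW(S)\cap B_1$ with $S$ not $\eps_1$-regular; these do not meet $\cF_\ell$, by \eqref{e:plane} and Lemma~\ref{l:graph}. By Lemma~\ref{l:pack}, the total contribution is at most $C\Psi((1-\kappa/2)M)$.

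If $S$ is $\eps$-regular with $1/M\le\eps\le\eps_1$, then Proposition~\ref{p:low} and \eqref{e:lowcover} give, with $\lambda=\eps^{1/56}$,
\[
\mu(\cW(S)\cap B_1)\le C\lambda^{-3}\ell^k\,\Psi(C\lambda M)\le\eps^{-1}\ell^k\,\Psi(\eps^{1/112}M),
\]
provided $\eps_1$ is small. If $S$ is $M^{-q}$-regular, then $\mu(\cW(S))=0$ by Proposition~\ref{p:nozero}, because $\ell\ge10r_0$.

To each remaining $\eps_1$-regular cube we assign the smallest dyadic $\eps\in[1/M,\eps_1]$ for which it is $\eps$-regular. Then either it is not $\eps/2$-regular, or $\eps<2/M$ and it is not $M^{-q}$-regular. By Lemma~\ref{l:pack}, the cubes assigned to $\eps$ have total volume at most $\eps^{-C}$.

Now add up all the contributions and take the supremum over $M$-admissible balls. Since $\Psi(M)$ is finite, the term $\frac12\Psi(M)$ can be absorbed, and \eqref{e:rec} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
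By Theorem~\ref{t:known}(v) we may assume $f=g$.

We first show that $\Psi(M_0)\le C(m,n,Q)$. Let $B_r(x_0)$ be $M_0$-admissible and $x\in B_r(x_0)$. Put
\[
T=\frac{(Ar)^2}{4M_0},\qquad R=\frac{\sqrt T}{128},\qquad t=\frac{R^2}{8(M_0+m)} .
\]
By Lemma~\ref{l:gauss} and Markov's inequality, at least half of $H(x,t)$ comes from $B_R(x)$. Also $H(x,T)\le(T/t)^{M_0}H(x,t)$. Hence
\[
\int_{B_{128R}(x)}|f|^2\le C(m,M_0)\int_{B_R(x)}|f|^2 .
\]
Theorem~\ref{t:dmsv} gives $\mu(B_{R/8}(x))\le C(m,n,Q)R^k$. Since $R/r$ depends only on $m,n,Q$, the bound on $\Psi(M_0)$ follows by covering.

Next choose $p'=p'(m)$ so large that, with the constant $C$ of \eqref{e:rec},
\[
C(1-\tfrac\kappa2)^{p'}+\sum_{\eps\le\eps_1\text{ dyadic}}\eps^{-C+p'/112}\le\tfrac12 .
\]
Let $K=\max\{2C,\Psi(M_0)\}$. All arguments of $\Psi$ on the right side of \eqref{e:rec} lie in $[1,(1-\kappa/2)M]$. By induction on $j$, the bound $\Psi(M)\le KM^{p'}$ therefore holds for $1\le M\le M_0(1-\kappa/2)^{-j}$, and so for all $M\ge1$.

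Finally, by Lemma~\ref{l:gauss}, every ball of radius $r=\sqrt{t_0}/A=c/\Lambda$ centered in $B_{1/2}$ is $C\Lambda^2$-admissible. We cover $B_{1/2}$ by $Cr^{-m}$ such balls and obtain
\[
r_0^{-2}\,|B_{r_0}(\Delta_Q)\cap B_{1/2}|\le Cr^{-2}\,\Psi(C\Lambda^2)\le C(m,n,Q)\,\Lambda^{2p'+2}.
\]
This is the first claim, with $p=2p'+2$. The bound on the Hausdorff measure follows by letting $r_0\to0$.
\end{proof}

\end{document}
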